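\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\setlist{nosep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}

\title{Every stochastic chemical reaction network\\ can be simulated exactly in truly sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic \emph{chemical reaction network} is a continuous-time Markov chain on molecule counts, and the Gillespie algorithm samples $\ell$ of its reactions in time $\Theta(\ell)$. Exact algorithms with sublinear running time are known, but under hypotheses that fail when a low-count species takes part in a large share of the reactions.

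We show that no hypothesis is needed. For every network with $q$ species, all rate constants and every initial configuration, we sample the outcome of $\ell$ reactions exactly, elapsed time included, in expected time $\tilde O(\ell^{1-1/(2q+2)})$. The hidden factor is a fixed polynomial in the size of the network and the logarithms of $\ell$ and the counts. Under the randomized Strong Exponential Time Hypothesis, time $\tilde O(\ell^{1-1/(q-2)-\eps})$ is impossible for every $q\ge4$, even for approximate sampling. The worst-case exponent of stochastic simulation is then $1-\Theta(1/q)$.

For networks with many species, we obtain a polynomial speedup governed by the size of the largest interacting group of low-count species. The algorithms also cover Michaelis--Menten and Hill kinetics.
\end{abstract}

\section{Introduction}

A \emph{chemical reaction network} (\emph{CRN}) is a finite list of rules such as $A+B\to C$, each with a rate constant. In the stochastic model the state is the vector of molecule counts, and a rule fires at a rate proportional to the number of ways to pick its reactants. The Gillespie algorithm~\cite{gillespie77} samples this Markov chain by generating its reactions in turn, so $\ell$ reactions cost time $\Theta(\ell)$. Often one wants only the state at the end, or at a few moments along the way, and then nothing obviously forces an algorithm to pay for every reaction.

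This paper asks whether the linear cost can \emph{always} be avoided. The difficult inputs are those in which a species of low count reacts often. In the network $E+A\rightleftharpoons C\to E+P$ with a single enzyme $E$, every reaction switches some rates on and others off, so the rates are never close to constant. Networks with low counts can even run counter machines~\cite{scwb08}. We show that every fixed network nevertheless admits a polynomial speedup. Under a standard hypothesis, we also determine the best possible saving in the exponent up to a constant factor.

\subsection{Related work on faster simulation}

Better data structures reduce the cost of each Gillespie step~\cite{gibson00,slepoy08}, but not the number of steps. Leaping methods~\cite{gillespie01} skip steps and give up exactness. Soloveichik~\cite{soloveichik09} proved that one such method predicts \emph{robust} networks at a cost polylogarithmic in the molecular count, and argued from a complexity conjecture that its linear dependence on simulated time is optimal. An exact leaping method based on rejection appears in~\cite{mjolsness09}.

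Berenbrink, Hammer, Kaaser, Meyer, Penschuck, and Tran~\cite{berenbrink20} simulate population protocols on $n$ agents exactly, in batches of about $\sqrt n$ interactions. Petrack and Doty~\cite{pd25} extend batching to general CRNs. For a fixed network with $\Theta(n)$ molecules their algorithm takes time $\tO(s\ell/\sqrt n)$ when $\ell\ge n^{5/4}$, and has a weaker bound for shorter runs because timestamps are costly. Here $s$ is a \emph{slowdown factor} that depends on the configurations visited. It is $\Omega(n)$ when a species of bounded count is a reactant in a constant fraction of the reactions. They ask whether this slowdown can be avoided, whether timestamps can be sampled more cheaply, and whether the speedup extends to other models such as surface CRNs. The exact method of Solan and Getz~\cite{solan25} also achieves a square-root saving, again when reactant counts are large.

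A different line of work targets trajectories that are trapped in a small set of states, and samples the exit from that set by linear algebra~\cite{novotny95,athenes14,dendukuri26}. We know of no worst-case bound for these methods, or any others, that is sublinear in $\ell$.

The closest precursor of our algorithm is the \emph{segmental simulation} of Helfrich, \v{C}e\v{s}ka, K\v{r}et\'insk\'y, and Marti\v{c}ek~\cite{helfrich22}. It cuts the state space into boxes of geometrically growing size, stores sample trajectories from one representative of each box, and replays them from other points of the box. The result is approximate, because the pool of samples is finite and the representative has slightly different rates.

\subsection{Our contribution}

We prove three main results. Throughout, $\tO$ hides a fixed polynomial in the size of the network and the logarithms of $\ell$ and the counts. It hides no dependence on the values of the rate constants or the volume.

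\begin{enumerate}
\item \textbf{Every network} (Theorem~\ref{thm:main}). If the stoichiometric matrix has rank $r$, then $\ell$ reactions can be simulated exactly, in continuous time, in expected time
\[
\tO\big(\ell^{\,1-1/(2r+2)}\big).
\]
This is $\tO(\ell^{5/6})$ for the Lotka--Volterra oscillator and $\tO(\ell^{7/8})$ for the three-species Oregonator, however stiff the rates and however low the counts. The states of a single ``leader'' molecule need not be counted in $r$.

\item \textbf{Large networks} (Theorem~\ref{thm:modules}). Call a species scarce if its count is below $n$. Suppose that the scarce species always split into groups of size at most $k$, with no reaction involving two groups. Then the time is $\tO(\ell/n^{1/(4k+4)})$ for $\ell\ge\sqrt n$, whatever the number of species and groups.

\item \textbf{Optimality} (Theorems~\ref{thm:seth} and~\ref{thm:blackbox}). Under the randomized Strong Exponential Time Hypothesis (SETH), no algorithm achieves exponent $1-1/r-\eps$ on bimolecular networks with a leader and $r\ge2$ other species, even with constant sampling error. So the saving $1/(2r+2)$ is optimal up to a factor $2+2/r$, and no exponent below $1$ works for all networks. When rate laws are given as black boxes, the exponent is $1-\Theta(1/r)$ unconditionally.
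\end{enumerate}

These results bear on all three questions of~\cite{pd25}. No slowdown factor appears, and exact timestamps cost only a logarithmic factor. The method extends to a broad class of population processes, but under SETH no polynomial speedup extends to surface CRNs (Proposition~\ref{prop:surface}).

Our bounds are asymptotic, and we have not implemented the algorithms. When the slowdown factor is small, batching can be much faster. What is new here is a guarantee that holds on every input.

\subsection{High-level overview of the algorithm}

Fix a batch length $B$, and put two configurations in the same \emph{cell} if their counts agree in about the first $\log_2 B$ binary digits. Low counts must then agree exactly. During the next $B$ reactions, two such configurations have the same rates up to a factor $1\pm O(1/B)$.

For one representative of each visited cell, we tabulate the exact distribution of the next $B$ steps. There are only about $B^r$ cells, and each table has size about $B^{r+1}$. This is the ``Four Russians'' idea~\cite{fourrussians}, applied to boxes like those of~\cite{helfrich22}. To remove the error, we treat the tabulated steps as proposals in a thinning scheme~\cite{lewis79}. As in the rejection-based simulation of Thanh, Priami, and Zunino~\cite{thanh14}, most proposals can be accepted without looking at the true rates. Only one in $B$ needs to be checked, so one table lookup advances $\Omega(B)$ reactions on average. Balancing $\ell/B$ lookups against total table size $B^{2r+1}$ gives the exponent.

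The duration of a batch depends on every state inside it, and we cannot afford to generate those states. We therefore sample all batches first, with no times at all. Afterwards we recover the total duration of any prefix of the batches by one backward pass through the tables, and locate a given time by binary search. Recovering time from transition counts is an idea from kinetic path sampling~\cite{athenes14}. To keep different passes consistent we use random stacks~\cite{wilson96}, sampled in bulk as by Friedrich and Levine~\cite{friedrich13}.

\section{Definitions}

\subsection{Preliminaries}

Let $\Lambda$ be a set of $q\ge1$ species. A \emph{configuration} is a vector $\vx\in\N^\Lambda$, and $\|\vx\|$ is the sum of its entries. A CRN $\cC$ has a finite set $R$ of reactions. Reaction $\alpha$ has a \emph{net change} $\nu_\alpha\in\mathbb Z^\Lambda$ and a \emph{propensity} $a_\alpha(\vx)\ge0$, which vanishes if $\vx+\nu_\alpha$ has a negative entry. Under \emph{mass action} in volume $v$, a reaction with reactants $\vr$, products $\vp$ and rate constant $\kappa$ has
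\[
\nu_\alpha=\vp-\vr,\qquad a_\alpha(\vx)=\frac{\kappa}{v^{\|\vr\|-1}}\prod_{A\in\Lambda}\binom{\vx(A)}{\vr(A)}.
\]
Write $a(\vx)=\sum_\alpha a_\alpha(\vx)$, and call $\vx$ \emph{terminal} if $a(\vx)=0$. A \emph{Gillespie trajectory} starts at a given configuration $\vx_0$. In a non-terminal configuration $\vx$ it waits an exponential time of rate $a(\vx)$, and then fires $\alpha$ with probability $a_\alpha(\vx)/a(\vx)$, moving to $\vx+\nu_\alpha$. A configuration is \emph{reachable} if it is visited with positive probability.

\subsection{Regular CRNs and their dimension}

We need only one property of mass action.

\begin{defn}
Fix an integer $d\ge1$. Configurations $\vx,\vy$ are \emph{$\eps$-close} if each species $A$ satisfies either $\vx(A)=\vy(A)$, or
\[
m:=\min(\vx(A),\vy(A))\ge 2d\quad\text{and}\quad|\vx(A)-\vy(A)|\le\eps m.
\]
A CRN is \emph{regular} with parameter $d$ if, for every $\alpha$, we have $\|\nu_\alpha\|_\infty\le d$, and $a_\alpha(\vx)\le e^{2d\eps}a_\alpha(\vy)$ whenever $\eps>0$ and $\vx,\vy$ are $\eps$-close. Its \emph{size} is $|\cC|=q+|R|+d$.
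\end{defn}

\begin{lem}
A mass-action CRN whose reactions have at most $d$ reactants and at most $d$ products is regular with parameter $d$.
\end{lem}
\begin{proof}
A propensity is a constant times a product of at most $d$ factors $\vx(A)-i$ with $0\le i<d$. If $\vx(A)\ne\vy(A)$, the corresponding factors at $\vx$ and $\vy$ are positive, and their ratio is at most $1+\eps m/(m-i)\le1+2\eps$.
\end{proof}

Similarly, one may use any ratio of polynomials with nonnegative coefficients whose degrees sum to at most $2d$, multiplied by any test on the truncated counts $\min(\vx(A),d)$. This covers Michaelis--Menten and Hill kinetics, zero tests, and open networks of single-server exponential queues. All CRNs below are regular.

\begin{defn}
The pair $(\cC,\vx_0)$ has \emph{type} $(r,S)$ if its reachable configurations lie in a union of $S$ affine subspaces of dimension at most $r$.
\end{defn}

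Every pair has type $(r,1)$, where $r\le q$ is the rank of the vectors $\nu_\alpha$. A network with one leader molecule, which is always in one of $S$ states, and $r$ other species has type $(r,S)$. Our algorithms receive a valid type as part of the input.

\subsection{Definitions relating to simulation}

\begin{defn}
A \emph{query} to a trajectory is a pair $(t,j)$ with $t\in[0,\infty]$ and $j\in\N$. It selects those of the first $j$ reactions that occur by time $t$. Its \emph{answer} is the number of selected reactions of each kind $\alpha\in R$, together with the time of the last one ($0$ if there is none).
\end{defn}

The answer determines the configuration reached. By \emph{simulating $\ell$ reactions} we mean sampling the answer to a query $(t,\ell)$. The \emph{discrete-time problem} asks only for the configuration after $\ell$ reactions, or the terminal configuration if one comes sooner.

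No count exceeds $N=\|\vx_0\|+d\ell$ during the first $\ell$ reactions. The notation $\tO$ hides a factor $(|\cC|\log 2N)^c$ for an absolute constant $c$. We work in the real-number model used for the Gillespie algorithm and in~\cite{pd25}. Arithmetic has unit cost, a propensity can be evaluated in time $\poly(|\cC|)$, and geometric, binomial, hypergeometric, gamma and beta variates take constant expected time~\cite{devroye86,stadlober89}. For the discrete-time problem we also prove our bound in the ordinary bit model, where the SETH lower bound is stated.

\section{Replacing a configuration by a nearby one}

\subsection{Exact dynamics from approximate rates}

Let $B\ge2$ be an integer. Suppose that the true configuration is $\vx$, and that a \emph{reference} configuration $\vy$ is $\frac1{8dB}$-close to it. The \emph{proposal rule with parameter $B$} is as follows. Propose reaction $\alpha$ at rate
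\[
\bar a_\alpha(\vy)=\Big(1+\frac1{2B}\Big)a_\alpha(\vy).
\]
With probability $1-1/B$ the proposal \emph{passes}, and is fired. Otherwise it is \emph{checked}: it is fired with probability
\begin{equation}\label{eq:coin}
\theta=B\,\frac{a_\alpha(\vx)}{\bar a_\alpha(\vy)}-(B-1),
\end{equation}
and discarded with probability $1-\theta$. Only a check looks at $\vx$.

\begin{lem}\label{lem:rule}
We have $(1-1/B)\,\bar a_\alpha(\vy)\le a_\alpha(\vx)\le\bar a_\alpha(\vy)$, so $\theta\in[0,1]$. The rule fires $\alpha$ at rate exactly $a_\alpha(\vx)$, and discards it at rate at most $a_\alpha(\vx)$.
\end{lem}
\begin{proof}
Let $g=1+\frac1{2B}\ge e^{1/(4B)}$. Regularity gives $a_\alpha(\vy)/g\le a_\alpha(\vx)\le g\,a_\alpha(\vy)$, and $g^{-2}\ge1-1/B$. This proves the inequalities. The firing rate is $(1-1/B+\theta/B)\,\bar a_\alpha(\vy)=a_\alpha(\vx)$. The discard rate is at most $\bar a_\alpha(\vy)/B\le a_\alpha(\vx)$.
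\end{proof}

The next lemma is the usual thinning principle. It lets the reference depend on the past in any way we like.

\begin{lem}\label{lem:thin}
Consider a continuous-time Markov chain with countably many states, each carrying a configuration $\vx$. Every transition either fires a reaction $\alpha$, adding $\nu_\alpha$ to $\vx$, or is silent and leaves $\vx$ unchanged. Suppose that in every state the transitions firing $\alpha$ have total rate $a_\alpha(\vx)$, and the silent ones have total rate at most $a(\vx)$. Then the fired reactions, with their times, form a Gillespie trajectory.
\end{lem}
\begin{proof}
While the configuration is $\vx$, we can generate the firings from independent Poisson clocks of rates $a_\alpha(\vx)$. The rest of the state decides only where a firing leads. Silent transitions have bounded rate, so finitely many occur in any bounded interval before the first clock rings. Given the past, the next reaction and its waiting time therefore have the Gillespie law. Now use induction.
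\end{proof}

\subsection{Cells}

Let $b$ be the least integer with $2^b\ge32dB$. Call two nonnegative integers \emph{similar} if they are equal, or if they have the same binary length $h>b$ and the same leading $b$ digits. The similarity classes are intervals. A \emph{cell} is a product of classes, one for each species.

\begin{lem}\label{lem:cell}
Let $\vx,\vy$ lie in one cell, let $\delta\in\mathbb Z^\Lambda$ have $\|\delta\|_\infty\le dB$, and suppose $\vy+\delta$ is a configuration. Then $\vx+\delta$ is a configuration, and it is $\frac1{8dB}$-close to $\vy+\delta$.
\end{lem}
\begin{proof}
Consider a coordinate in which $\vx$ and $\vy$ differ. Let $m$ be the smaller count and $h$ its binary length. Then $m\ge2^{h-1}\ge32dB$, and the two counts differ by less than $2^{h-b}\le2^{1-b}m\le m/(16dB)$. Adding $\delta$ preserves the difference and leaves the smaller count at least $m/2\ge2d$.
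\end{proof}

\begin{lem}\label{lem:count}
Let $(\cC,\vx_0)$ have type $(r,S)$.
\begin{enumerate}[label=(\alph*)]
\item The reachable configurations with all counts at most $N$ meet at most $S(64qdB\log_2 2N)^r$ cells.
\item At most $S(3dB)^r$ reachable configurations lie within $\|\cdot\|_\infty$-distance $dB$ of any given point.
\end{enumerate}
\end{lem}
\begin{proof}
(a) There are $2^b$ classes below $2^b$, and $2^{b-1}$ classes of each greater binary length. So the number $G$ of classes meeting $[0,N]$ is at most $2^b\log_2 2N\le64dB\log_2 2N$. For each species, separate consecutive classes by a hyperplane on which that coordinate is a half-integer. This gives $H=q(G-1)$ hyperplanes, none containing a configuration. They cut an affine subspace of dimension at most $r$ into at most $\sum_{i\le r}\binom Hi\le(H+1)^r\le(qG)^r$ regions. Two of our configurations in the same region lie in the same cell.

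(b) A point of an affine subspace of dimension at most $r$ is determined by some fixed set of at most $r$ coordinates. Each coordinate has at most $2dB+1\le3dB$ possible values.
\end{proof}

\section{Simulating discrete-time executions}\label{sec:discrete}

In this section and the next, $(\cC,\vx_0)$ has type $(r,S)$, and $\ell\ge1$. Put
\[
W=S^{1/(r+1)}\,\ell^{\,1-1/(2r+2)},\qquad K=192\,qd^2\lceil\log_2 2N\rceil .
\]
Let $B\ge0$ be the largest integer with
\begin{equation}\label{eq:B}
S^2K^rB^{2r+2}\le\ell .
\end{equation}
By maximality, $\ell/(B+1)<K^{r/(2r+2)}W\le\sqrt K\,W$. If $B\le1$, then $\ell=\tO(W)$, and running the Gillespie algorithm and storing its trajectory proves the theorems of both sections. So we assume $B\ge2$. Then
\[
B\le\ell/B=\tO(W).
\]

\subsection{Tables and batches}

\begin{defn}
The \emph{table} $G_\vy$ of a reachable configuration $\vy$ is a directed acyclic graph with rates on its edges, grown from the root $(0,\mathbf0)$ as follows. A node $(s,\delta)$ with $s<B$ has two outgoing edges for each $\alpha$ with $a_\alpha(\vy+\delta)>0$:
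\begin{itemize}
\item a \emph{pass edge} to the node $(s+1,\delta+\nu_\alpha)$, of rate $(1-1/B)\,\bar a_\alpha(\vy+\delta)$;
\item a \emph{check edge} to the node $(s,\delta,\alpha)$, of rate $\bar a_\alpha(\vy+\delta)/B$.
\end{itemize}
Both are labeled $\alpha$, and there are no other edges. Nodes with no outgoing edge are \emph{exits}.
\end{defn}

Let $\lambda(u)$ be the total rate of the edges leaving $u$. For such an edge $e$, let $P(e)$ be its rate divided by $\lambda(u)$. Let $\pi(u)$ be the probability that the random walk from the root with transition probabilities $P$ visits $u$. Thus $\pi(\text{root})=1$, and $\pi(w)=\sum_{e:u\to w}\pi(u)P(e)$ for the other nodes, so one forward pass computes $\pi$.

The \emph{batch process} repeats the following step while the current configuration $\vx$ is not terminal. Let $\vy$ be the \emph{representative} of the cell of $\vx$. If the cell has none yet, $\vx$ becomes its representative. Run the continuous-time walk on $G_\vy$ from the root to an exit. Each pass edge fires its label. A check edge into $(s,\delta,\alpha)$ fires $\alpha$ according to a coin of bias~\eqref{eq:coin}, with $\vx+\delta$ and $\vy+\delta$ in place of $\vx$ and $\vy$. One such walk is a \emph{batch}. It fires at most $B$ reactions.

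\begin{lem}\label{lem:batch}
The reactions fired by the batch process form a Gillespie trajectory.
\end{lem}
\begin{proof}
The list of representatives, the start $\vx$ of the current batch and the current node form a Markov chain. At the node $(s,\delta)$, the true configuration is $\vx+\delta$ and $\|\delta\|_\infty\le dB$. By Lemma~\ref{lem:cell}, the process there follows the proposal rule with reference $\vy+\delta$. Apply Lemmas~\ref{lem:rule} and~\ref{lem:thin}.
\end{proof}

\subsection{The discrete-time algorithm}

The exit and the coin determine the net change of a batch and the number of reactions in it. We sample nothing else.

\begin{alg}[Batch sampling, with target $\ell'\le\ell$]\label{alg:batch}
Set $\vx=\vx_0$ and $j=0$. While $j<\ell'$ and $\vx$ is not terminal:
\begin{enumerate}
\item Look up the representative $\vy$ of the cell of $\vx$. If there is none, set $\vy=\vx$, build $G_\vy$, and compute $\pi$ and its prefix sums over the exits.
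\item Sample an exit from $\pi$ by binary search. If it is of the form $(s,\delta,\alpha)$, flip its coin.
\item Update $\vx$ and $j$, and append the table, the exit and the coin to the \emph{record}.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:cost}
The tables built by Algorithm~\ref{alg:batch} have $O(|R|\,\ell/B)$ nodes and edges in total. The number $m$ of batches is stochastically dominated by a sum of $\lceil\ell/B\rceil$ independent geometric variables of mean $4$. The expected running time is $\tO(W)$.
\end{lem}
\begin{proof}
Every representative is reachable and has counts at most $N$. For each node $(s,\delta)$ of $G_\vy$, the configuration $\vy+\delta$ is reachable and lies within distance $dB$ of $\vy$. By Lemma~\ref{lem:count} and~\eqref{eq:B}, the number of such nodes in all tables is at most
\[
S(64qdB\log_2 2N)^r\cdot(B+1)\cdot S(3dB)^r\le 2S^2K^rB^{2r+1}\le2\ell/B .
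\]
Each accounts for $O(|R|)$ edges and further exits.

Each step of a walk is a check with probability $1/B$. So, whatever the past, a batch contains no check with probability at least $(1-1/B)^B\ge1/4$. Such a batch either fires $B$ reactions or ends at a node with $a(\vy+\delta)=0$. In the second case $\vx+\delta$ is terminal, by Lemma~\ref{lem:rule}. The loop therefore ends after at most $\lceil\ell/B\rceil$ such batches.

With balanced search trees for cells and nodes, each edge and each batch costs $\tO(1)$.
\end{proof}

\begin{thm}\label{thm:discrete}
The discrete-time problem can be solved exactly in expected time $\tO(W)$. Suppose moreover that $\cC$ has mass-action kinetics with rational rate constants and volume. Let $I$ be the length of the input, with stoichiometric coefficients in unary and all other numbers in binary. Then a random-access machine with fair coins solves the problem exactly in expected time $I^{O(1)}W$, counting bit operations.
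\end{thm}
\begin{proof}
Run Algorithm~\ref{alg:batch} with target $\ell-B$. It fires at most $\ell$ reactions, and at least $\ell-B$ unless it reaches a terminal configuration. Finish with at most $B$ Gillespie steps. Lemma~\ref{lem:batch} and the strong Markov property give correctness, and Lemma~\ref{lem:cost} gives the time.

In the bit model, all propensities, edge probabilities and coin biases are rationals of length $\poly(I)$. Choices with such probabilities take expected time $\poly(I)$. Only the numbers $\pi(u)$ may be long. Consider a table with $\mu$ nodes and edges, and note that $\log\mu\le\poly(I)$. Let $\pi_p$ be the result of the forward pass when the mass sent along each edge is rounded down to a multiple of $2^{-p}$. By induction along the graph, $\pi_p\le\pi_{p'}\le\pi$ for $p\le p'$. Each edge loses at most $2^{-p}$, so the exits receive total mass at least $1-\mu2^{-p}$.

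Put $p_i=2^i\lceil3\log_2\mu\rceil$. Fill $[0,1)$ from the left with layers of intervals, one interval per exit in each layer. In layer $0$ the exit $w$ gets length $\pi_{p_0}(w)$, and in layer $i\ge1$ it gets length $\pi_{p_i}(w)-\pi_{p_{i-1}}(w)$. Its total length is $\pi(w)$. To sample an exit, locate a uniform point of $[0,1)$, generating its bits as needed. The first $p_i$ bits decide whether and where it falls in layer $i$.

We store layer $0$ and compute later layers on demand. Layer $i\ge1$ is needed with probability at most $\mu2^{-p_{i-1}}$, and costs $\mu\poly(I,p_i)$. Since $\mu^2\le2^{2p_{i-1}/3}$, the expected extra cost of a sample is at most $\sum_{i\ge1}2^{-p_{i-1}/3}\poly(I,p_i)=\poly(I)$.
\end{proof}

\section{Simulating in continuous time}

We can now prove the main theorem. It gives random access to a single trajectory, which Section~\ref{sec:modules} will use.

\begin{thm}\label{thm:main}
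Let $\cC$ be a regular CRN, let $(\cC,\vx_0)$ have type $(r,S)$, and let $\ell\ge1$. There is an algorithm that answers any adaptively chosen sequence of queries $(t,j)$ with $j\le\ell$. Its answers have exactly the joint distribution they would have if read from one Gillespie trajectory. Preprocessing and each query take expected time
\[
\tO\Big(S^{1/(r+1)}\,\ell^{\,1-1/(2r+2)}\Big).
\]
\end{thm}

The preprocessing is Algorithm~\ref{alg:batch} with target $\ell$. It leaves a record of $m$ batches. We must fill in their paths and holding times with the correct conditional distribution, without generating them all.

\subsection{Reconstructing batches backward}

Give each non-root node $w$ of each table a \emph{stack}. This is an infinite sequence of independent random edges into $w$, in which $e\colon u\to w$ has probability $\pi(u)P(e)/\pi(w)$. Give each edge $e\colon u\to w$ a stack of independent exponential variables of rate $\lambda(u)$. All stacks are independent given the record.

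Now treat batches $1,\dots,m$ in order. For each, start at its recorded exit and walk back to the root. At each node, pop its stack to choose the previous edge. Pop that edge's stack to obtain the time spent waiting before it.

\begin{lem}\label{lem:stacks}
The record, together with these paths and holding times, is distributed as the first $m$ batches of the batch process.
\end{lem}
\begin{proof}
In the batch process, the choice of tables, the coin biases and the stopping rule depend on the walks only through their exits. Given the record, the walks are therefore independent, and each is conditioned only on its exit. A path $e_1,\dots,e_h$ from the root to the exit $w$ has conditional probability $\prod_iP(e_i)/\pi(w)$. Given the path, the holding times are independent exponentials with the rates $\lambda(u)$ of its non-exit nodes.

In the stack construction, every pop reveals a fresh entry. The backward probabilities $\pi(u)P(e)/\pi(w)$ along a path telescope to the same product, and the holding times have the same law.
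\end{proof}

Let $c_i(e)$ be the number of the first $i$ batches that use the edge $e$, and let $D_i$ be the total duration of those batches. We can compute these by one \emph{pass} over the tables in reverse topological order. The number $c_i(w)$ of these batches that visit a node $w$ is read from the record if $w$ is an exit. Otherwise it is the sum of $c_i(e)$ over the edges leaving $w$. These batches pop exactly the first $c_i(w)$ entries of the stack of $w$. Hence:
\begin{itemize}
\item the numbers $c_i(e)$ for the edges into $w$ form the histogram of the first $c_i(w)$ entries of the stack of $w$;
\item $D_i$ is the sum, over all edges $e$, of the first $c_i(e)$ entries of the stack of $e$.
\end{itemize}
So a pass needs only one prefix histogram or prefix sum from each stack.

\subsection{Sampling the stacks lazily}

\begin{lem}\label{lem:lazy}
Adaptive requests for prefix histograms and prefix sums can be answered with exactly the correct joint distribution. A request costs $O(1)$ variates for each number returned, and one operation on a balanced search tree.
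\end{lem}
\begin{proof}
For each stack, store the lengths requested so far with their answers, starting with length $0$. The stored lengths divide the stack into finite blocks and an infinite tail. Given all previous answers, these pieces are independent. The tail is unconditioned, and each block is conditioned only on its own histogram or sum.

Let a new length $c$ be requested, and let $c'<c$ be the preceding stored length. If $c$ lies in the tail, entries $c'+1,\dots,c$ have a multinomial histogram or a gamma sum. Otherwise let $c''>c$ be the next stored length. In a node stack, all orderings of the block are equally likely, so these entries have a multivariate hypergeometric histogram. In an edge stack, their share of the block's sum has the distribution $\mathrm{Beta}(c-c',c''-c)$. Sample accordingly and store the result. Multinomial and multivariate hypergeometric vectors are sampled one coordinate at a time.
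\end{proof}

\subsection{The continuous-time algorithm}

Let $j_i$ be the number of reactions fired in the first $i$ batches, which the record determines. Pass $i$ also gives the number of these reactions of each kind: add the $c_i(e)$ over the pass edges with a given label, and add the successful coins. Subtracting pass $i-1$ from pass $i$ reveals the edges of batch $i$ and their holding times. We call this \emph{unfolding} batch $i$.

\begin{alg}[Answering a query $(t,j)$]\label{alg:query}\leavevmode
\begin{enumerate}
\item By binary search, find the largest $i\in\{0,\dots,m\}$ with $D_i\le t$ and $j_i\le j$.
\item Count all reactions of the first $i$ batches. If $i<m$, unfold batch $i+1$ and add those of its reactions that the query selects.
\item If $j^*\ge1$ reactions were counted, find in the record the batch containing reaction number $j^*$. Unfold it to obtain that reaction's time.
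\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:batch} and~\ref{lem:stacks}, the record and the stacks define an initial part of a Gillespie trajectory. This part contains at least $\ell$ reactions or ends in a terminal configuration. The query selects every reaction in the first $i$ batches. If $i<m$, then $D_{i+1}>t$ or $j_{i+1}>j$, so it selects none after batch $i+1$. Thus Algorithm~\ref{alg:query} answers correctly for this trajectory, and Lemma~\ref{lem:lazy} shows that sampling the stacks lazily changes nothing in distribution.

A query makes $O(\log(m+2))$ passes. Each batch pops each stack at most once, so a search tree holds at most $m+1$ lengths. Given the record, a query therefore takes expected time $\tO\big((\ell/B+m)\log^2(m+2)\big)$. By the bound on $m$ in Lemma~\ref{lem:cost}, the expectation of this quantity is $\tO(\ell/B)=\tO(W)$.
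\end{proof}

The number of reactions need not be known in advance. Write $f(\ell)$ for the time bound of Theorem~\ref{thm:main}.

\begin{cor}
Suppose the number $Z$ of reactions up to time $t$ is almost surely finite. Then the configuration at time $t$ can be sampled exactly in expected time $O(\mathrm E[f(Z+1)])$.
\end{cor}
\begin{proof}
For $i=0,1,\dots$, simulate $2^i$ further reactions, starting from the time of the last reaction and with the deadline $t$. Stop when a stage fires fewer than $2^i$. Stage $i$ is run only if $2^i\le Z+1$, and its conditional expected cost is $O(f(2^i))$. Since $f(\ell)/\sqrt\ell$ is nondecreasing, these bounds sum to $O(f(Z+1))$.
\end{proof}

\section{Networks with many species}\label{sec:modules}

The saving in Theorem~\ref{thm:main} shrinks with the dimension of the whole network. We now show that only interactions among low-count species need to be charged for.

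\begin{defn}
A reaction \emph{involves} a species if it changes its count or has a propensity depending on it. Fix $n\ge1$. A species $A$ is \emph{scarce} in $\vx$ if $\vx(A)<n$, and \emph{abundant} otherwise. Join two scarce species if some reaction involves both. The connected components are the \emph{modules} of $\vx$. The \emph{width} of $\vx$ is the size of its largest module, or $0$ if it has none.
\end{defn}

For example, take any number of genes, each with two promoter states and its own mRNA, which influence each other only through abundant proteins. The width is at most $3$, however fast the promoters switch. We assume that the input lists the species each reaction involves.

\begin{thm}\label{thm:modules}
Given a regular CRN, a configuration $\vx_0$, and integers $n,k,\ell\ge1$, a query $(t,\ell)$ can be answered exactly in expected time
\[
\tO\left(\frac{\ell}{\min(\ell,\sqrt n\,)^{1/(2k+2)}}+\mathrm E[Y]\right).
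\]
Here $Y$ is the number of configurations of width greater than $k$, counted with repetition, that the trajectory visits by time $t$ and before its $\ell$th reaction.
\end{thm}

\begin{proof}
Let $J=q+1$ and $L_0=\lfloor\sqrt n/(4dJ)\rfloor$. If $L_0=0$, the Gillespie algorithm meets the bound. So assume $L_0\ge1$, which gives $L_0\ge\sqrt n/(8dJ)$. We maintain the current configuration $\vx$, the remaining number $\ell'$ of reactions, and the remaining time $t'$. If $\ell'<J$ or $\vx$ has width greater than $k$, take one Gillespie step. There are at most $J+Y$ such steps. Otherwise run an \emph{epoch}, with
\[
L=\min(L_0,\lfloor\ell'/J\rfloor),\qquad H=JL\ge2.
\]

\emph{Definition of an epoch.} Fix the modules of the starting configuration $\vx$. No reaction involves two modules. So the reactions fall into at most $J$ groups: one for each module, and one for the reactions involving no scarce species. For a group $g$, let $\vx[\vz]$ denote $\vx$ with the counts of its module replaced by $\vz$. Define a CRN $\cC_g$ on that module, with the reactions of $g$ and the propensities
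\[
\Big(1+\frac1{2H}\Big)a_\alpha(\vx[\vz]).
\]
For the group without a module, use one inert species. Each $\cC_g$ is regular and has type $(k,1)$.

Run the networks $\cC_g$ independently, and treat their reactions as proposals in the proposal rule with parameter $H$. The epoch ends just after the first checked proposal, or as soon as some group has made $L$ proposals. It contains at most $H\le\ell'$ proposals, and all but possibly the last are fired.

\emph{Exactness.} Let $\vx'$ be the true configuration at some moment of the epoch. Let $\vy$ be $\vx'$ with the counts of the initially abundant species reset to their values in $\vx$. The networks $\cC_g$ propose $\alpha$ at rate $(1+\frac1{2H})a_\alpha(\vy)$, because $a_\alpha$ does not depend on the other modules.

Our choice of $L_0$ gives $n\ge16d^2H^2$. An abundant count moves by at most $dH$ during the epoch, so it stays at least $n/2\ge2d$. Also $dH\le\frac1{8dH}\cdot\frac n2$. Hence $\vx'$ and $\vy$ are $\frac1{8dH}$-close. By Lemmas~\ref{lem:rule} and~\ref{lem:thin}, the sequence of epochs and single steps produces a Gillespie trajectory.

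\emph{Sampling an epoch.} For each $g$, draw the index $\xi_g$ of its first checked proposal. This is geometric with mean $H$, and independent of the trajectory of $\cC_g$. Put $j_g=\min(\xi_g,L)$, and apply Theorem~\ref{thm:main} to $\cC_g$ with $L$ reactions. The query $(\infty,j_g)$ gives the time $\tau_g$ of proposal number $j_g$. Set $\tau_g=\infty$ if there are fewer proposals. The epoch ends at time $\tau=\min_g\tau_g$.

If $\tau>t'$ or $\tau=\infty$, ask each group the query $(t',j_g)$, fire the selected proposals, and finish the simulation. Otherwise, almost surely a single group $g^*$ attains the minimum. The queries $(\tau,j_g-1)$ give all proposals before time $\tau$. Firing them gives the true configuration just before $\tau$. Comparing the two answers from $g^*$ identifies the last proposal, which we check if $\xi_{g^*}\le L$ and pass otherwise. The answers also give the time of the last reaction fired. With two queries per group, the epoch takes expected time $\tO(L^{1-1/(2k+2)})$.

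\emph{Number of epochs.} Call an epoch \emph{full} if $\xi_g>L$ for every $g$. Whatever the past, this has probability at least $(1-1/H)^{JL}\ge1/4$. A full epoch either finishes the simulation or fires at least $L$ reactions. In the latter case it reduces $\ell'$ by at least $L_0$ or by at least $\ell'/(2J)$. So there are $O(\ell/L_0+J\log 2\ell)$ full epochs, and the expected number of all epochs has the same order.

Put $L_1=\min(L_0,\ell)$, so that $L\le L_1$. The total expected cost of the epochs is
\[
\tO\big((\ell/L_1)\,L_1^{1-1/(2k+2)}\big)=\tO\big(\ell/\min(\ell,\sqrt n\,)^{1/(2k+2)}\big).\qedhere
\]
\end{proof}

\section{Lower bounds}

Say that an algorithm \emph{approximately simulates} a CRN if its output is within total variation distance $1/4$ of the answer to the discrete-time problem.

\subsection{Mass-action networks}

Randomized SETH~\cite{ip01} asserts that for every $\eps>0$ there is a clause width for which no bounded-error randomized algorithm decides satisfiability of CNF formulas on $m$ variables in time $O(2^{(1-\eps)m})$. We use the bit model and the input length $I$ of Theorem~\ref{thm:discrete}.

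\begin{thm}\label{thm:seth}
Assume randomized SETH, and fix $r\ge2$ and $0<\eps\le1/2$. No algorithm approximately simulates mass-action CRNs in expected time $\poly(I)\,\ell^{\,1-1/r-\eps}$, even when the inputs are restricted to either of these classes:
\begin{enumerate}[label=(\alph*)]
\item networks with one leader molecule, $r$ other species, and at most two reactants and two products per reaction;
\item networks with $r+2$ species in total.
\end{enumerate}
\end{thm}

The list of reactions may grow with the input. Theorem~\ref{thm:discrete} allows for this too, so the two theorems concern the same problem. For class (a), the optimal exponent lies between $1-1/r$ and $1-1/(2r+2)$. For networks with $q\ge4$ species, it lies between $1-1/(q-2)$ and $1-1/(2q+2)$. A network with $k$ species always has width at most $k$, so taking $n=\ell^2$ shows that the exponent $\Theta(1/k)$ of the speedup in Theorem~\ref{thm:modules} is also the best possible.

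The proof runs a counter machine inside a CRN as in~\cite{scwb08}, and encodes control states by counts in the manner of~\cite{hp79}. Related fine-grained bounds for vector addition systems appear in~\cite{kunnemann23}.

\begin{proof}
Let $\varphi$ be a CNF formula of fixed clause width on $m$ variables, with $m$ large. It has $\poly(m)$ distinct clauses. We first build a counter machine that decides $\varphi$. Its instructions are ``increment a counter'' and ``decrement a counter if it is positive, and branch otherwise.'' It has $g=r-1$ data counters and one scratch counter.

Put $w=\lceil2\log_2m\rceil$ and $h=\lceil m/(gw)\rceil$. By Chebyshev's bounds there are $\Omega(2^w/w)$ primes in $[2^w,2^{w+1})$, so we can choose $h$ of them, $p_1,\dots,p_h$. Their product satisfies
\[
M=p_1\cdots p_h\le2^{(w+1)h}=2^{m/g+o(m)}.
\]
Assign to each variable its own triple consisting of a data counter, a prime $p_i$, and one of the $w$ lowest bit positions. The value of the variable is that bit of the counter's residue modulo $p_i$. By the Chinese remainder theorem, every truth assignment is represented by some counter vector in $\{0,\dots,M-1\}^g$.

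To read a residue modulo $p_i$, the machine moves the counter into the scratch counter, counting modulo $p_i$ in its control, and then moves it back. This uses $O(p_i)$ control states and $O(M)$ steps. The machine runs through $\{0,\dots,M-1\}^g$ like an odometer. It recognizes that a counter it has just incremented equals $M$ by finding all $h$ residues to be zero. For each vector it evaluates $\varphi$ with $\poly(m)$ reads. It accepts at the first satisfying assignment and rejects if there is none. The machine has $S=\poly(m)$ control states, and it halts within an easily computed number of steps
\[
\ell=M^{g+1}\poly(m)\le2^{mr/(r-1)+o(m)}.
\]

For (a), take a species for each counter, a leader state $L_s$ for each control state $s$, and volume $1$. An increment of $C$ becomes the reaction $L_s\to L_{s'}+C$ with rate constant $1$. A conditional decrement becomes the two reactions
\[
L_s+C\xrightarrow{\ 1\ }L_{s'},\qquad L_s\xrightarrow{\ 1/(100\ell)\ }L_{s''},
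\]
where $s''$ is the branch for zero. The two halting states have no reactions. Start with one leader and all counters zero. Each reaction departs from the machine's computation with probability at most $1/(100\ell)$. So with probability at least $0.99$, the leader after $\ell$ reactions shows whether $\varphi$ is satisfiable.

For (b), number the states $1,\dots,S$ and replace $L_s$ everywhere by $sP+(S-s)Q$, where $P$ and $Q$ are new species. The sum $\#P+\#Q=S$ is conserved. Hence the factor $\binom{\#P}{s}\binom{\#Q}{S-s}$ in a propensity equals $1$ if $\#P=s$ and $0$ otherwise, and the Markov chain is unchanged.

In both cases $I=\poly(m)$. An approximate simulator decides $\varphi$ correctly with probability at least $0.74$. The assumed bound on its expected time is
\[
\poly(m)\,\ell^{\,1-1/r-\eps}\le2^{m-\eps mr/(r-1)+o(m)}=O(2^{(1-\eps)m}).
\]
Stopping it at $20$ times this bound leaves success probability at least $0.69$. Since $\eps$ does not depend on the clause width, this contradicts SETH.
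\end{proof}

Letting $r$ grow shows that, under the same hypothesis, no $\eps>0$ admits time $\poly(I)\,\ell^{1-\eps}$ on all bimolecular CRNs. In that sense the Gillespie algorithm is optimal when the dimension is unrestricted.

\subsection{General rate laws}

Our algorithms use the propensities only by evaluating them. For such algorithms no complexity hypothesis is needed.

\begin{thm}\label{thm:blackbox}
There is an absolute constant $c$ such that the following holds for each fixed $r>c$. Consider an algorithm that approximately simulates regular CRNs of type $(r,O(r))$ and size $O(r)$, accessing the propensities only by evaluation. For infinitely many $\ell$, it makes $\Omega(\ell^{1-c/r})$ evaluations in expectation on some input.
\end{thm}
\begin{proof}
Consider a counter machine with an additional coin-flip instruction. It has $g$ data counters, whose values form a vector $D$, and $c$ work counters, one of which initially holds a large integer $M$. For each $D\in\{1,\dots,M\}^g$ it flips the coin $M^3$ times, leaving $D$ unchanged. It accepts if the number of heads ever exceeds $M^3/2+M^2/12$ in such a round, and rejects otherwise. An absolute constant $c\ge3$ suffices for the loops and the arithmetic. The machine has $O(g+c)$ states, and halts within $\ell=\Theta(M^{g+3})$ steps. Put $g=r-c$.

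Implement it by a CRN $\cC$ with a leader, in which every propensity is the indicator that its instruction applies. This includes exact zero tests, and two reactions for the coin. For $z\in\{1,\dots,M\}^g$, obtain $\cC_z$ by multiplying the propensity of heads by $1+1/M$ wherever $D=z$. All these networks are regular with $d=2$. Indeed, if exactly one of two $\eps$-close configurations has $D=z$, they differ in a coordinate whose smaller value is at most $M$, so $\eps\ge1/M$.

In $\cC_z$, heads has probability at least $1/2+1/(6M)$ when $D=z$. By Hoeffding's inequality, each round misjudges its coin with probability at most $e^{-M/72}$. So for large $M$, the network $\cC$ rejects and each $\cC_z$ accepts, each with probability at least $0.99$. The algorithm therefore outputs an accepting configuration with probability at most $0.26$ on $\cC$, and at least $0.74$ on $\cC_z$. The two runs agree until it evaluates a propensity at a configuration with $D=z$. On input $\cC$ it must do so with probability at least $0.48$, for every $z$. Its expected number of evaluations is thus at least $0.48M^g=\Omega(\ell^{1-3/(g+3)})$. Finally, $3/(g+3)\le c/r$ because $(c-3)(r-c)\ge0$.
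\end{proof}

\subsection{Surface CRNs}

In a \emph{surface CRN}~\cite{qian14}, each site of a lattice holds one molecule, and a reaction $A+B\to C+D$ rewrites two adjacent sites. Such networks can run Turing machines~\cite{qian14}. The number of sites then plays the role of the dimension.

\begin{prop}\label{prop:surface}
Assume randomized SETH. There is a fixed surface CRN such that, for every $\eps>0$, no algorithm approximately simulates it on paths of $n$ sites in expected time $\poly(n)\,\ell^{1-\eps}$.
\end{prop}
\begin{proof}
Take a one-tape Turing machine that moves its head in every step and decides CNF satisfiability by exhaustive search. For fixed clause width it uses $n=\poly(m)$ cells and at most $\ell=2^m\poly(m)$ steps. Let each site store a tape symbol, its position modulo $3$, and the machine state if the head is there. The positions distinguish left from right, so each step is a single reaction and no other reaction is applicable. A simulator with the stated running time would decide satisfiability in time $2^{(1-\eps)m}\poly(m)$, for every clause width.
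\end{proof}

\section{Open Questions}

The main remaining gap is the factor of about two between the savings $1/(2r+2)$ and $1/r$. Our algorithm pays once for the $B^r$ cells and again for the $B^r$ outcomes of each table, while the hard instances, being nearly deterministic, force only the first cost. Can the batches from all cells be sampled exactly using a shared structure of size $B^{r+O(1)}$? The case $r=1$ is also open, since Theorem~\ref{thm:seth} says nothing about it.

The tables use about as much memory as the algorithm uses time. It would be interesting to know whether any polynomial speedup is possible in the worst case with polylogarithmic memory.

Finally, Lemma~\ref{lem:thin} keeps the simulation exact under any adaptive choice of batch lengths and representatives. An implementation could therefore build tables only for cells it visits often, and take ordinary steps elsewhere. Whether this gives useful speedups on stiff models is a question for experiment.

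\begin{thebibliography}{99}
\small
\bibitem{fourrussians} V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev. On economical construction of the transitive closure of an oriented graph. \emph{Soviet Math. Doklady} 11, 1970.
\bibitem{athenes14} M.~Ath\`enes and V.~V. Bulatov. Path factorization approach to stochastic simulations. \emph{Phys. Rev. Lett.} 113:230601, 2014.
\bibitem{berenbrink20} P.~Berenbrink, D.~Hammer, D.~Kaaser, U.~Meyer, M.~Penschuck, and H.~Tran. Simulating population protocols in sub-constant time per interaction. In \emph{ESA}, 2020.
\bibitem{dendukuri26} A.~Dendukuri and M.~Fornace. Subnetwork sweeping of continuous-time Markov chains. arXiv:2612.07833, 2026.
\bibitem{devroye86} L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem{friedrich13} T.~Friedrich and L.~Levine. Fast simulation of large-scale growth models. \emph{Random Structures \& Algorithms} 42, 2013.
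\bibitem{gibson00} M.~A. Gibson and J.~Bruck. Efficient exact stochastic simulation of chemical systems with many species and many channels. \emph{J. Phys. Chem. A} 104:1876--1889, 2000.
\bibitem{gillespie77} D.~T. Gillespie. Exact stochastic simulation of coupled chemical reactions. \emph{J. Phys. Chem.} 81:2340--2361, 1977.
\bibitem{gillespie01} D.~T. Gillespie. Approximate accelerated stochastic simulation of chemically reacting systems. \emph{J. Chem. Phys.} 115:1716--1733, 2001.
\bibitem{helfrich22} M.~Helfrich, M.~\v{C}e\v{s}ka, J.~K\v{r}et\'insk\'y, and \v{S}.~Marti\v{c}ek. Abstraction-based segmental simulation of chemical reaction networks. In \emph{CMSB}, 2022. arXiv:2206.06677.
\bibitem{hp79} J.~Hopcroft and J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. \emph{Theoret. Comput. Sci.} 8:135--159, 1979.
\bibitem{ip01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62:367--375, 2001.
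\bibitem{kunnemann23} M.~K\"unnemann, F.~Mazowiecki, L.~Sch\"utze, H.~Sinclair-Banks, and K.~W\k{e}grzycki. Coverability in VASS revisited: Improving Rackoff's bound to obtain conditional optimality. In \emph{ICALP}, 2023.
\bibitem{lewis79} P.~A.~W. Lewis and G.~S. Shedler. Simulation of nonhomogeneous Poisson processes by thinning. \emph{Naval Res. Logist. Quart.} 26:403--413, 1979.
\bibitem{mjolsness09} E.~Mjolsness, D.~Orendorff, P.~Chatelain, and P.~Koumoutsakos. An exact accelerated stochastic simulation algorithm. \emph{J. Chem. Phys.} 130, 2009.
\bibitem{novotny95} M.~A. Novotny. Monte Carlo algorithms with absorbing Markov chains: Fast local algorithms for slow dynamics. \emph{Phys. Rev. Lett.} 74, 1995.
\bibitem{pd25} J.~Petrack and D.~Doty. Exactly simulating stochastic chemical reaction networks in sub-constant time per reaction. arXiv:2508.04079, 2025.
\bibitem{qian14} L.~Qian and E.~Winfree. Parallel and scalable computation and spatial dynamics with DNA-based chemical reaction networks on a surface. In \emph{DNA 20}, 2014.
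\bibitem{slepoy08} A.~Slepoy, A.~P. Thompson, and S.~J. Plimpton. A constant-time kinetic Monte Carlo algorithm for simulation of large biochemical reaction networks. \emph{J. Chem. Phys.} 128:205101, 2008.
\bibitem{solan25} R.~Solan and G.~Getz. An exact tau-leaping method. arXiv:2509.12631, 2025.
\bibitem{soloveichik09} D.~Soloveichik. Robust stochastic chemical reaction networks and bounded tau-leaping. \emph{J. Comput. Biol.} 16:501--522, 2009.
\bibitem{scwb08} D.~Soloveichik, M.~Cook, E.~Winfree, and J.~Bruck. Computation with finite stochastic chemical reaction networks. \emph{Natural Computing} 7:615--633, 2008.
\bibitem{stadlober89} E.~Stadlober. Ratio of uniforms as a convenient method for sampling from classical discrete distributions. In \emph{Winter Simulation Conference}, 1989.
\bibitem{thanh14} V.~H. Thanh, C.~Priami, and R.~Zunino. Efficient rejection-based simulation of biochemical reactions with stochastic noise and delays. \emph{J. Chem. Phys.} 141:134116, 2014.
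\bibitem{wilson96} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. In \emph{STOC}, 1996.
\end{thebibliography}

\end{document}
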